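\documentclass{article}

\usepackage{amsmath,amssymb,enumerate,theorem}

\newenvironment{proof}{\noindent{\it Proof.}}{\nolinebreak\hfill$\Box$\bigskip}
\newenvironment{mainthm}{\bigskip\noindent{\bf Main Theorem}\it}{\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Principal curvatures of homogeneous affine hypersurfaces of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{center}
\begin{minipage}[t]{105mm}\small
Choi and Kim described by left symmetric algebras the entire graphs with parallel affine normals and a simply transitive unimodular group, and proposed to continue towards the classification of homogeneous hypersurfaces.
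We consider all nondegenerate equiaffinely homogeneous hypersurfaces, in every dimension and signature, and prove that the affine shape operator has at most one nonzero eigenvalue.
Up to two Jordan blocks of size one, this is the only restriction on its Jordan form.
If the affine mean curvature is not zero, the hypersurface is algebraic.
If it is zero and a unimodular group acts simply transitively, the hypersurface is one of the graphs of Choi and Kim.
The idea of the proof is to continue the family of parallel hypersurfaces to the whole complex affine space, where it satisfies a Monge--Amp\`ere equation that allows only one focal point on each normal line.
\end{minipage}
\end{center}

\section{Introduction}

In this paper a hypersurface of $\R^{n+1}$ is called \emph{homogeneous} if it is an open part of an orbit of a connected Lie group of equiaffine, that is, volume preserving affine, transformations.
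Typical nondegenerate examples in $\R^3$ are given by
\[ z=xy-\tfrac13x^3,\qquad z=xy+\log x,\qquad xyz=1,\qquad x^2(z-y^2)^3=1 . \]
The first is the Cayley surface.
The affine shape operator $S$ vanishes for the first two, is a nonzero multiple of the identity for the third, and has rank one for the last.
Homogeneous surfaces are classified in \cite{NS91,ADV97}, and the complex case $n=3$ is treated by Eastwood and Ezhov \cite{EE01}.
For larger $n$ there are results on locally strongly convex hypersurfaces whose shape operator has a prescribed form, see for instance \cite{DV93,DV94,HLZ14}.

In indefinite signature, the work in arbitrary dimension has mostly concerned affine spheres, where $S$ is scalar.
Eastwood and Ezhov \cite{EE06} constructed a Cayley hypersurface in each dimension.
Choi and Kim \cite{CK05} showed that the graphs over $\R^n$ with $|\det DdF|=1$ and a simply transitive unimodular group correspond to complete left symmetric algebras (LSA's) with a Hessian type inner product, and Fox \cite{Fox18} developed this relation further.
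The abelian case alone contains the theory of local Gorenstein algebras \cite{FK12}, so a list of all homogeneous hypersurfaces cannot be expected.
One may ask instead for laws which all of them obey.

In Euclidean space there is such a law.
By the theory of isoparametric hypersurfaces \cite{Seg38,Car38}, a homogeneous hypersurface has at most one nonzero principal curvature.
The usual proof does not carry over to affine geometry, because the cubic form enters the Gauss equation.
Moreover, when the affine metric is indefinite, $S$ could have complex eigenvalues and nontrivial Jordan blocks, and convexity is not available.
We will show that the law holds nevertheless.

We argue as follows.
Let $\xi$ be the affine normal of $\Sigma$ and define a function $f$ near $\Sigma$ by $f(p+t\xi(p))=t$.
It satisfies a Monge--Amp\`ere equation whose right hand side is $\pm1/\chi(f)$, where $\chi(t)=\det(I-tS)$.
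The level sets of $f$ are orbits, so their tangent spaces depend rationally on the point.
From this we deduce that a power of $f-\bar t$ is a rational function, where $\bar t$ is the mean of the roots of $\chi$.
If $\chi$ had a root other than $\bar t$, the function $f$ would take this value holomorphically somewhere in $\C^{n+1}$, and the equation would fail there.

Parallel hypersurfaces and focal points were studied in affine geometry by Niebergall and Ryan \cite{NR93}.
Bordered Hessians are a classical tool for level sets and are used for improper affine spheres in \cite{Fox18}.
The polynomial $1$-form attached to a group action appears in \cite{DC05}.
Our examples are a variant of the real Siegel domains of Vinberg \cite{Vin63} and of the compositions in \cite{DV94}.

\begin{mainthm}
Let $\Sigma$ be a connected nondegenerate homogeneous hypersurface in $\R^{n+1}$, of any signature, with affine normal $\xi$ and shape operator $S$.
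\begin{enumerate}[\rm (a)]
\item $S$ has at most one nonzero complex eigenvalue. In particular its eigenvalues are real, and $S$ is nilpotent if $\tr S=0$.
\item If $S$ has an eigenvalue $\lambda\ne0$ of algebraic multiplicity $r$, there is a rational function $\Psi$ on $\R^{n+1}$ with $\Psi(p+t\xi(p))=(1-\lambda t)^{n+r+2}$ for $p\in\Sigma$. In particular $\Sigma$ is algebraic.
\item If $\tr S=0$ and the group is unimodular of dimension $n$, then $\Sigma$ is an open part of the graph of a polynomial on $\R^n$ given by a complete LSA with a Hessian type inner product.
\end{enumerate}
Conversely, let $N_0,N_1$ be real nilpotent matrices of any sizes and let $\lambda\neq0$ be real. Then each of the matrices
\[ N_0\oplus(\lambda I+N_1)\oplus(\lambda),\qquad N_0\oplus(0)\oplus(0) \]
represents the shape operator of a nondegenerate homogeneous hypersurface.
\end{mainthm}

Here unimodular means that $\tr\ad X=0$ on the Lie algebra.
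By (c), the two geometric assumptions in the correspondence of Choi and Kim, that the normals are parallel and that the graph is entire, follow from the vanishing of the affine mean curvature.

\section{Homogeneous hypersurface and its parallel family}

Let $D$ be the standard connection and $\det$ the standard volume form of $\R^{n+1}$.
The affine normal of a nondegenerate hypersurface $\Sigma$ is the transversal field $\xi$, unique up to sign, such that
\begin{gather*}
D_XY=\nabla_XY+h(X,Y)\xi,\qquad D_X\xi=-SX,\\
|\det (h(X_i,X_j))|=\det(X_1,\dots,X_n,\xi)^2
\end{gather*}
for tangent fields, with $\nabla_XY$ and $SX$ tangent \cite{NS94}.
The conormal $\nu$ is the covector field with $\nu(T\Sigma)=0$ and $\nu(\xi)=1$.
Differentiating these two conditions, we obtain
\begin{equation}\label{conormal}
(D_X\nu)(Y)=-h(X,Y),\qquad (D_X\nu)(\xi)=0 .
\end{equation}

Suppose that $\Sigma$ is connected and homogeneous.
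We regard the Lie algebra $\g$ of the group as an algebra of affine vector fields.
They have divergence zero and span each tangent space of $\Sigma$.
Since $\Sigma$ is real analytic, it is enough to work near one point $p_0$, where we fix the sign of $\xi$.
The flows of $\g$ preserve $\xi$ and $S$, so the polynomial
\[ \chi(t)=\det(I-tS) \]
does not depend on the point.
Its degree $r$ is the number of nonzero eigenvalues of $S$, counted with multiplicity, and its roots $t_1,\dots,t_r$ are their reciprocals.
The points $p+t_i\xi(p)$ are the focal points on the normal line at $p$.

\begin{lemma}\label{unique}
Let $\xi'$ be a transversal field which is invariant under the group, and suppose that $D_X\xi'$ is tangent for every tangent $X$. Then $\xi'$ is a constant multiple of $\xi$.
\end{lemma}

\begin{proof}
Write $\xi'=c\,\xi+V$ with $V$ tangent. The function $c$ is invariant, hence constant. The $\xi$-component of $D_X\xi'$ is then $h(X,V)$, so $V=0$.
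\end{proof}

For a $1$-form $\alpha=\sum\alpha_i\,dx_i$, put $D\alpha(u,v)=(D_u\alpha)(v)$ and
\[ \K(\alpha)=-\det\begin{pmatrix}(\partial_i\alpha_j)&(\alpha_i)\\ (\alpha_j)&0\end{pmatrix}, \]
a determinant of size $n+2$. It is a polynomial in the coefficients of $\alpha$ and their first derivatives.

\begin{lemma}\label{bordered}
\begin{enumerate}[\rm (a)]
\item If $u_1,\dots,u_n\in\ker\alpha$, $\alpha(u)=1$ and $\det(u_1,\dots,u_n,u)=1$ at a point, then $\K(\alpha)=\det(D\alph(u_i,u_j))$ at this point.
\item $\K(a\alpha)=a^{n+2}\K(\alpha)$ for every function $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write the matrix in the basis $u_1,\dots,u_n,u$ and expand along the last row and column.
For (b), note that $\partial_i(a\alpha_j)=a\,\partial_i\alpha_j+(\partial_ia)\alpha_j$. Where $a\neq0$, the second term is removed by subtracting multiples of the last row.
\end{proof}

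The map $(p,t)\mapsto p+t\xi(p)$ is a local diffeomorphism at $(p_0,0)$.
Near $p_0$ we define an analytic function $f$, and extend $\xi$, by
\begin{equation}\label{deff}
f(p+t\xi(p))=t,\qquad \xi(p+t\xi(p))=\xi(p).
\end{equation}
Choose $X_1,\dots,X_n\in\g$ with $\det(X_1,\dots,X_n,\xi)=1$ at $p_0$ and put
\begin{equation}\label{alpha}
\alpha=\det(X_1,\dots,X_n,\,\cdot\,).
\end{equation}
The coefficients of $\alpha$ are polynomials of degree at most $n$.

\begin{proposition}\label{parallel}
At a point $x=p+t\xi(p)$ near $p_0$ the following hold.
\begin{enumerate}[\rm (a)]
\item $df=\nu(p)$, $Ddf(\xi,\cdot)=0$, and $D_Y\xi=-S(I-tS)^{-1}Y$ for $Y\in\ker df$.
\item There is a constant $\varepsilon=\pm1$ such that
\begin{equation}\label{MA}
\chi(f)\,\K(df)=\varepsilon .
\end{equation}
\item $X(x)=(I-tS)X(p)$ and $Xf=0$ for $X\in\g$. In particular $df=a\alpha$ for an analytic function $a$ with $a(p_0)=1$.
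\end{enumerate}
\end{proposition}

\begin{proof}
The differential of $(p,t)\mapsto p+t\xi(p)$ sends $Y\in T_p\Sigma$ to $(I-tS)Y$ and $\partial_t$ to $\xi(p)$.
Hence $\ker df=T_p\Sigma$ and $df(\xi)=1$, that is, $df=\nu(p)$.
Thus $df$ and $\xi$ are constant on the normal lines, and (a) follows.

From (\ref{conormal}) we get $Ddf((I-tS)Y,Z)=-h(Y,Z)$ for $Y,Z\in T_p\Sigma$.
Take a basis $u_i$ of $T_p\Sigma$ with $\det(u_1,\dots,u_n,\xi)=1$.
By Lemma \ref{bordered}(a), $\chi(t)\K(df)=(-1)^n\det(h(u_i,u_j))=\pm1$. This is (b).

The flow of $X\in\g$ is affine and preserves $\Sigma$ and $\xi$.
So it moves $p+t\xi(p)$ by moving $p$ and keeping $t$ fixed, which gives (c).
\end{proof}

\section{Focal points and a rational invariant}

We now complexify and regard all the objects above as holomorphic germs at $p_0\in\C^{n+1}$.
A meromorphic germ of a function, a vector field or a form will be called \emph{rational} if its components are rational functions on $\C^{n+1}$.
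The form $\alpha$ is rational, but $f$, $a$ and $\xi$ in general are not.

When $r\ge1$, we put
\[ \bar t=\frac{t_1+\dots+t_r}{r},\qquad s=f-\bar t . \]

\begin{lemma}\label{eta}
If $r\ge1$, the form $\eta=ds/s$ is rational.
\end{lemma}

\begin{proof}
By (\ref{MA}) and Lemma \ref{bordered}(b), $a^{n+2}\chi(f)\K(\alpha)=\varepsilon$. In particular $\K(\alpha)\ne0$.
Since $X_if=0$, the functions
\[ b_i=\frac{X_ia}{a}=-\frac1{n+2}\,\frac{X_i\K(\alpha)}{\K(\alpha)} \]
are rational.

Put $v=a\xi$. From $df(\xi)=1$ and $Ddf(X_i,\xi)=0$ we obtain
\[ \alpha(v)=1,\qquad D\alpha(X_i,v)=-b_i\qquad(i=1,\dots,n). \]
This is a linear system for $v$ with rational coefficients.
It has a unique solution, because $D\alpha$ is nondegenerate on $\ker\alpha$.
Hence $v$ is rational, and so are the vector fields
\[ a\,D_{X_i}\xi=D_{X_i}v-b_iv . \]
By Proposition \ref{parallel}(a), this says that the operator $aS(I-fS)^{-1}$ on $\ker\alpha$ has a rational matrix in the frame $X_1,\dots,X_n$.
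Its eigenvalues are $a/(t_i-f)$ for $i=1,\dots,r$, together with $n-r$ zeros.
Their elementary symmetric functions $\sigma_j$, with $\sigma_0=1$, are therefore rational. We have $\sigma_r\neq0$ and
\[ \frac{\sigma_{r-1}}{\sigma_r}=\sum_{i=1}^r\frac{t_i-f}{a}=-\frac{rs}{a}. \]
So $a/s$ is rational, and so is $\eta=(a/s)\alpha$.
\end{proof}

\begin{lemma}\label{value}
Suppose that $\Psi=(f-t_0)^m$ is rational for some $t_0\in\C$ and some integer $m\ge1$.
Then for every $c\in\C$ there is a point of $\C^{n+1}$ at which $\Psi$ is holomorphic and takes the value $c$.
\end{lemma}

\begin{proof}
Write $\Psi-c=A_1/A_2$ with coprime polynomials $A_1,A_2$.
If $A_1$ were constant, $1/(\Psi-c)$ would be a polynomial.
Restricting to the line $p_0+t\xi(p_0)$, we would find that $1/((t-t_0)^m-c)$ is a polynomial in $t$, which is false.
So $A_1$ is not constant, and by the Nullstellensatz it has a zero at which $A_2\ne0$.
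\end{proof}

\begin{thm}\label{onefocal}
If $r\ge1$, then $\chi(t)=(1-\lambda t)^r$ for a real number $\lambda\ne0$, and the function $(1-\lambda f)^{n+r+2}$ is rational.
\end{thm}

\begin{proof}
Consider the polynomial
\[ P(z)=z^{n+2}\chi(\bar t+z)=\sum_{e\in E}c_ez^e , \]
where $E$ is the set of exponents with $c_e\ne0$.
By (\ref{MA}) and Lemma \ref{bordered}(b),
\begin{equation}\label{key}
P(s)\,\K(\eta)=\varepsilon .
\end{equation}
Hence $P(s)$ is rational by Lemma \ref{eta}.

If $Q$ is a polynomial and $Q(s)$ is rational, then $sQ'(s)$ is rational too, because $d(Q(s))=sQ'(s)\,\eta$.
Repeating this, we see that $\sum_{e\in E}c_ee^js^e$ is rational for every $j\geq0$.
By the Vandermonde determinant, $s^e$ is rational for each $e\in E$.
Let $m$ be the greatest common divisor of $E$.
Then $\Psi=s^m$ is rational, and $P(z)=B(z^m)$ for a polynomial $B$.
Now (\ref{key}) becomes an identity of rational functions on $\C^{n+1}$,
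\begin{equation}\label{key2}
B(\Psi)\;\K\Big(\frac{d\Psi}{m\Psi}\Big)=\varepsilon .
\end{equation}

Suppose that $\chi$ has a root $t_1\ne\bar t$, and put $c=(t_1-\bar t)^m$.
Then $c\ne0$ and $B(c)=0$.
By Lemma \ref{value} there is a point at which $\Psi$ is holomorphic and equal to $c$.
At this point the second factor in (\ref{key2}) is holomorphic and the first factor vanishes. This is a contradiction.

So every root of $\chi$ equals $\bar t$.
This number is real since $\chi$ is real, and nonzero since $\chi(0)=1$.
Put $\lambda=1/\bar t$.
Then $\chi(t)=(1-\lambda t)^r$ and $E=\{n+r+2\}$, so $s^{n+r+2}$ is rational.
\end{proof}

\begin{corollary}
Suppose that $S$ is diagonalizable over $\C$.
Then either $\Sigma$ is an affine sphere, or $S^2=\lambda S$ with $\lambda\neq0$ and $0<r<n$.
In the second case $\Sigma$ is locally the sum $O+Z=\{o+z\mid o\in O,\ z\in Z\}$ of two affinely homogeneous submanifolds of dimensions $n-r$ and $r$.
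\end{corollary}

\begin{proof}
The alternative follows from Theorem \ref{onefocal}.
In the second case, the maps $p\mapsto p+\xi(p)/\lambda$ and $p\mapsto-\xi(p)/\lambda$ have as differentials the complementary projections $I-S/\lambda$ and $S/\lambda$.
Locally their images are submanifolds $O$ and $Z$, and the two maps together identify $\Sigma$ with $O\times Z$.
Their sum is the identity.
Finally, $O$ lies in an orbit of the group and $Z$ in an orbit of its linear part.
\end{proof}

The surface $z=xy+\log x$ shows that $\Sigma$ need not be algebraic when $r=0$.
The standard argument with algebraic hulls (cf.\ \cite{DC05}) shows that logarithms are all that is needed.

\begin{proposition}
If $\Sigma$ is not algebraic, then $S$ is nilpotent and $\Sigma$ is locally a level set of a function $R+\sum c_i\log P_i$, where $R$ is a complex rational function, the $P_i$ are complex polynomials and $c_i\in\C$.
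\end{proposition}

\begin{proof}
By Theorem \ref{onefocal} we have $r=0$, so $S$ is nilpotent.
Let $\bar G$ be the smallest algebraic group of affine maps of $\C^{n+1}$ whose Lie algebra $\bar\g$ contains $\g_\C$.
It is connected, and $[\bar\g,\bar\g]=[\g_\C,\g_\C]$ by \cite[Corollary 7.9]{Bor91}.
The orbit $\bar Gp_0$ is a locally closed subvariety containing a piece of $\Sigma$. As $\Sigma$ is not algebraic, this orbit is open.

Let $\bar\g_{p_0}$ be the isotropy algebra.
Then $\g_\C+\bar\g_{p_0}$ has codimension one in $\bar\g$, so it is the kernel of a linear form $\kappa$.
Since $\kappa$ vanishes on $[\bar\g,\bar\g]$, it is invariant under $\bar G$, and thus vanishes on the isotropy algebra of every point of the open orbit.
Therefore $\theta(X(x))=\kappa(X)$, $X\in\bar\g$, defines a nonzero rational $1$-form $\theta$.
It is closed because $\kappa([X,Y])=0$, and it vanishes on $T\Sigma$.
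Every closed rational $1$-form on $\C^{n+1}$ can be written as $dR+\sum c_i\,dP_i/P_i$ \cite{CM82}, which proves the assertion.
\end{proof}

\section{Unimodular group and complete LSA}

In this section we assume that $\dim\g=n$ and $\tr\ad X=0$ for all $X\in\g$.
The fields $X_1,\dots,X_n$ in (\ref{alpha}) are then a basis of $\g$.

\begin{lemma}\label{primitive}
The function $\int_0^f\chi(t)\,dt$ is a polynomial of degree at most $n+1$, and its differential is $\alpha$.
\end{lemma}

\begin{proof}
For $X\in\g$ we have $\iota_X\alpha=0$.
Since $X$ has divergence zero, we also have $\mathcal L_X\alpha=(\tr\ad X)\,\alpha=0$.
Hence $\iota_Xd\alpha=0$.
A $2$-form whose kernel contains a hyperplane is zero, so $d\alpha=0$.
Thus $\alpha=d\Phi$ for a polynomial $\Phi$ of degree at most $n+1$ with $\Phi(p_0)=0$.
As $df=a\alpha$, we have $\Phi=\varphi(f)$ near $p_0$ for some function $\varphi$.
On the line $p_0+t\xi(p_0)$, Proposition \ref{parallel}(c) gives
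\[ \varphi'(t)=\alpha(\xi)=\det\big((I-tS)X_1(p_0),\dots,(I-tS)X_n(p_0),\xi(p_0)\big)=\chi(t). \]
\end{proof}

This already restricts the multiplicity of a nonzero eigenvalue.

\begin{corollary}
If $r\ge1$, then $\gcd(r+1,n+1)>1$. In particular, if $n+1$ is prime, all eigenvalues of $S$ are equal.
\end{corollary}

\begin{proof}
By Lemma \ref{primitive} and Theorem \ref{onefocal}, both $(1-\lambda f)^{r+1}$ and $(1-\lambda f)^{n+r+2}$ are rational.
If $\gcd(r+1,n+1)=1$, then $f$ is rational.
By Lemma \ref{value} it takes the value $1/\lambda$ at a point where it is holomorphic, contrary to (\ref{MA}).
\end{proof}

\begin{thm}\label{graph}
Suppose that $\tr S=0$.
Then, in suitable equiaffine coordinates, $\Sigma$ is an open part of the graph of a polynomial $F:\R^n\to\R$ of degree at most $n+1$ with $|\det DdF|=1$.
The group acts simply transitively on the whole graph.
\end{thm}

\begin{proof}
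By Theorem \ref{onefocal}, $\chi=1$.
So $f$ is a polynomial with $df=\alpha$ by Lemma \ref{primitive}, and $\K(df)=\varepsilon$ on all of $\C^{n+1}$.
Consequently $df$ has no zeros, the fields $X_i$ are linearly independent everywhere, and $Ddf$ is everywhere nondegenerate on $\ker df$.

The equations $Ddf(\xi,\cdot)=0$ and $df(\xi)=1$ say that $(\xi,0)$ solves a linear system whose matrix is the one defining $\K(df)$.
Its determinant is $\pm1$, so $\xi$ is a polynomial vector field.
The identity $f(x+t\xi(x))=f(x)+t$ holds near $(p_0,0)$, hence everywhere.
Therefore
\[ \pi(x)=x-f(x)\xi(x) \]
is a polynomial retraction of $\C^{n+1}$ onto the smooth hypersurface $Y=\{f=0\}$.
In particular $Y$ is contractible.

Let $G$ be the simply connected complex Lie group of $\g_\C$.
It acts affinely and preserves $f$.
All its orbits in $Y$ are open, so it is transitive on $Y$, with discrete stabilizers.
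Since $Y$ is simply connected, $G$ is diffeomorphic to $Y$.
A nontrivial complex semisimple group is not contractible, so the Levi decomposition shows that $G$ is solvable.
By Lie's theorem, the linear parts of the elements of $G$ have a common eigenvector $e\in\C^{n+1}$.

The polynomial $df(e)$ is multiplied by a nonzero constant under each element of $G$.
So on $Y$ it vanishes either everywhere or nowhere.
If it vanishes nowhere, then $df(e)\circ\pi$ is a polynomial without zeros, hence a constant.
In both cases $df(e)$ is equal to a constant $c$ on $Y$.
Differentiating along $Y$, we get $Ddf(u,e)=0$ for all $u\in\ker df$.
Thus $e-c\,\xi$ lies in $\ker df$ and is orthogonal to $\ker df$ with respect to $Ddf$.
It follows that $e=c\,\xi$ on $Y$. So $c\ne0$ and $\xi$ is constant.

Choose real equiaffine coordinates with $\xi=(0,\dots,0,1)$.
Then $f=x_{n+1}-F(x_1,\dots,x_n)$, and $\K(df)=\varepsilon$ means that $|\det DdF|=1$.
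The fields $X_i$ are independent along the graph, which is diffeomorphic to $\R^n$.
Hence the real group is transitive on it, with discrete and therefore trivial stabilizers.
\end{proof}

Unimodularity cannot be dropped here.
The surface $z=xy+\log x$ has $S=0$ and the simply transitive equiaffine group
\[ (x,y,z)\mapsto(ax,\ y/a+b,\ z+abx+\log a),\qquad a>0,\ b\in\R . \]

\section{Pencils of inner products and the Jordan form}

Let $W$ be a real vector space with a nondegenerate inner product $\langle\,,\rangle$.
Let $C(y)$ be a self-adjoint operator on $W$ depending affinely on $y\in\R^k$, and let $C'$ be the linear part of this dependence.
We use coordinates $(x,y,w)$ on $\R\times\R^k\times W$.
Where $C(y)$ is invertible, put
\[ Q=x+\langle C(y)^{-1}w,w\rangle . \]
For $b\in W$, the map
\[ T_b(x,y,w)=\big(x-2\langle w,b\rangle-\langle C(y)b,b\rangle,\ y,\ w+C(y)b\big) \]
is equiaffine and preserves $Q$ and $y$. These maps form a group isomorphic to $W$.

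We call an equiaffine map \emph{adapted} if it has the form
\[ g(x,y,w)=(cx+\ell(y),\ \gamma(y),\ Aw),\qquad C(\gamma(y))=c^{-1}A\,C(y)A^*, \]
where $\ell$ and $\gamma$ are affine and $A$ is linear.
Such a map acts on $(Q,y)$ as it acts on $(x,y)$.
It also satisfies $gT_bg^{-1}=T_{b'}$ with $b'=c(A^*)^{-1}b$.

\begin{lemma}\label{pencil}
Let $\Sigma_0=\{x=\varphi(y)\}$ be a connected nondegenerate graph in $\R\times\R^k\times\{0\}$, on which $C(y)$ is invertible.
Suppose that a connected Lie group $L$ of adapted maps acts transitively on $\Sigma_0$.
Let $\xi_0=(\xi_x,\xi_y,0)$ be an $L$-invariant transversal field of $\Sigma_0$ with $D_u\xi_0=\mu u$ for a constant $\mu$ and all tangent $u$.
Then $\Sigma=\{Q=\varphi(y)\}$ is nondegenerate and homogeneous.
At a point of $\Sigma_0$, its shape operator is a nonzero multiple of
\[ \mu I_k\oplus C'(\xi_y)\,C(y)^{-1}. \]
\end{lemma}

\begin{proof}
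The hypersurface $\Sigma$ is the disjoint union of the sets $T_b\Sigma_0$, and $L$ preserves it.
So the group generated by $L$ and the maps $T_b$ is transitive on $\Sigma$.
Also, $\Sigma$ is the graph of $\varphi(y)-\langle C(y)^{-1}w,w\rangle$.
At $w=0$ the Hessian of this function is $Dd\varphi\oplus(-2C(y)^{-1})$, which is nondegenerate.

Extend $\xi_0$ to a field $\xi'$ along $\Sigma$ by means of the maps $T_b$.
Since $L$ normalizes these maps, $\xi'$ is invariant under the whole group.
At $T_b(x,y,0)$ it is equal to
\[ \big(\xi_x-\langle C'(\xi_y)b,b\rangle,\ \xi_y,\ C'(\xi_y)b\big). \]
Differentiating in $b$ at $b=0$, we see that the derivative of $\xi'$ in the direction $(0,0,C(y)b)$ is $(0,0,C'(\xi_y)b)$.
Its derivative in a direction $u$ tangent to $\Sigma_0$ is $\mu u$.
All these vectors are tangent to $\Sigma$, so $\xi'$ is a multiple of the affine normal by Lemma \ref{unique}. The formula follows.
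\end{proof}

Let $N$ be a real nilpotent operator.
On each Jordan block choose a basis $e_1,\dots,e_j$ with $Ne_i=e_{i+1}$ and $Ne_j=0$.
Define an inner product and an operator $\Lambda$ by
\[ \langle e_i,e_l\rangle=\delta_{i+l,\,j+1},\qquad \Lambda e_i=\Big(i-\frac{j+1}2\Big)e_i , \]
different blocks being orthogonal.
This is the Hessian type inner product of the abelian filiform LSA, which gives the Cayley hypersurface in \cite{CK05}.
The operator $N$ is self-adjoint, $\Lambda$ is skew-adjoint, and $[\Lambda,N]=N$.
Hence for $\tau>0$ the map $\tau^\Lambda=\exp((\log\tau)\Lambda)$ is an isometry of determinant $1$, and $\tau^\Lambda N\tau^{-\Lambda}=\tau N$.

\begin{proposition}\label{exampleone}
For $i=0,1$, let $N_i$ be a nilpotent operator on a space $W_i$ of dimension $k_i$, with the inner product above. Put $\beta=-(2+k_1)/(2+k_0+k_1)$. Then
\[ x+\langle(I+yN_0)^{-1}w_0,w_0\rangle+\langle(yI+N_1)^{-1}w_1,w_1\rangle=y^\beta,\qquad y>0, \]
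is a nondegenerate homogeneous hypersurface.
Its shape operator is conjugate to $N_0\oplus(\lambda I+N_1)\oplus(\lambda)$ for some $\lambda\ne0$.
\end{proposition}

\begin{proof}
Take $k=1$, $C(y)=(I+yN_0)\oplus(yI+N_1)$ and $\varphi(y)=y^\beta$.
The curve $\Sigma_0$ is nondegenerate since $\beta<0$.
For $\tau>0$ consider the linear map
\[ (x,y,w_0,w_1)\mapsto\big(\tau^\beta x,\ \tau y,\ \tau^{\beta/2}\tau^{\Lambda_0}w_0,\ \tau^{(\beta+1)/2}\tau^{-\Lambda_1}w_1\big). \]
Its determinant is $\tau$ raised to the power $\beta+1+\frac12k_0\beta+\frac12k_1(\beta+1)=0$.
It is adapted, because
\[ \tau^{\Lambda_0}(I+yN_0)\tau^{-\Lambda_0}=I+\tau yN_0,\qquad \tau\cdot\tau^{-\Lambda_1}(yI+N_1)\tau^{\Lambda_1}=\tau yI+N_1 . \]
These maps are transitive on $\Sigma_0$.
The position vector $\xi_0=(x,y,0)$ is an invariant transversal field with $\mu=1$.
By Lemma \ref{pencil}, the shape operator at $y=1$, $w=0$ is a nonzero multiple of
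\[ (1)\oplus N_0(I+N_0)^{-1}\oplus(I+N_1)^{-1}. \]
Now $(I+N_1)^{-1}=I-N_1(I+N_1)^{-1}$, and every nonzero multiple of $N_i(I+N_i)^{-1}$ has the same Jordan form as $N_i$.
\end{proof}

When $k_0=1$ and $k_1=0$ this is the fourth surface of the Introduction.

\begin{proposition}\label{exampletwo}
Let $N$ be a nilpotent operator on $W$, with the inner product above. Then
\[ z+xy+y\,\langle(yI+zN)^{-1}w,w\rangle=0,\qquad y>0, \]
is a nondegenerate homogeneous hypersurface whose shape operator is conjugate to $N\oplus(0)\oplus(0)$.
\end{proposition}

\begin{proof}
Take $k=2$, $C(y,z)=yI+zN$ and $\varphi(y,z)=-z/y$. We have $\det Dd\varphi=-y^{-4}\ne0$.
The operator $M=-N\Lambda$ has trace zero and satisfies $M+M^*=N$ and $MN+NM^*=0$.
By differentiating in $\sigma$ we obtain successively
\[ e^{\sigma M}Ne^{\sigma M^*}=N,\qquad e^{\sigma M}e^{\sigma M^*}=I+\sigma N . \]
It follows that the maps
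\begin{align*}
(x,y,z,w)&\mapsto(x/\tau,\ \tau y,\ z,\ \tau^{-\Lambda}w), &&\tau>0,\\
(x,y,z,w)&\mapsto(x-\sigma,\ y,\ z+\sigma y,\ e^{\sigma M}w), &&\sigma\in\R,
\end{align*}
are adapted.
They generate a connected Lie group which is transitive on $\Sigma_0$ and preserves the constant transversal field $\xi_0=\partial_z$.
Lemma \ref{pencil}, with $\mu=0$ and at $(y,z)=(1,0)$, gives the result.
\end{proof}

\section{Proof of the Main Theorem}

\begin{mainthm}
Let $\Sigma$ be a connected nondegenerate homogeneous hypersurface in $\R^{n+1}$, of any signature, with affine normal $\xi$ and shape operator $S$.
\begin{enumerate}[\rm (a)]
\item $S$ has at most one nonzero complex eigenvalue. In particular its eigenvalues are real, and $S$ is nilpotent if $\tr S=0$.
\item If $S$ has an eigenvalue $\lambda\ne0$ of algebraic multiplicity $r$, there is a rational function $\Psi$ on $\R^{n+1}$ with $\Psi(p+t\xi(p))=(1-\lambda t)^{n+r+2}$ for $p\in\Sigma$. In particular $\Sigma$ is algebraic.
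\item If $\tr S=0$ and the group is unimodular of dimension $n$, then $\Sigma$ is an open part of the graph of a polynomial on $\R^n$ given by a complete LSA with a Hessian type inner product.
\end{enumerate}
Conversely, let $N_0,N_1$ be real nilpotent matrices of any sizes and let $\lambda\neq0$ be real. Then each of the matrices
\[ N_0\oplus(\lambda I+N_1)\oplus(\lambda),\qquad N_0\oplus(0)\oplus(0) \]
represents the shape operator of a nondegenerate homogeneous hypersurface.
\end{mainthm}

\begin{proof}
If $r=0$, then $S$ is nilpotent.
If $r\ge1$, Theorem \ref{onefocal} shows that all nonzero eigenvalues are equal to one real number $\lambda$, and then $\tr S=r\lambda\ne0$. This proves (a).

By the same theorem $\Psi=(1-\lambda f)^{n+r+2}$ is rational.
It is real at the real points near $p_0$, so it is a quotient of real polynomials.
The identity in (b) holds near $(p_0,0)$ by (\ref{deff}).
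After clearing the denominator, it extends to all $p\in\Sigma$ and all $t$ by analyticity.
Taking $t=0$, we see that $\Sigma$ lies in the algebraic hypersurface $\Psi=1$.

In case (c), Theorem \ref{graph} shows that $\Sigma$ is an open part of a polynomial graph over $\R^n$ with $|\det DdF|=1$, on which a unimodular solvable group of affine maps acts simply transitively.
By \cite[Theorem 2.7]{CK05}, such graphs correspond to complete LSA's with a nondegenerate Hessian type inner product.

The converse follows from Propositions \ref{exampleone} and \ref{exampletwo}.
Any value $\lambda\neq0$ is reached, because a dilation of $\Sigma$ multiplies $S$ by an arbitrary positive number and a change of the sign of $\xi$ changes the sign of $S$.
\end{proof}

The proof of Theorem \ref{onefocal} used homogeneity only to know that $\chi$ is independent of the point and that $\ker df$ has a rational frame.
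So the theorem holds for every analytic nondegenerate hypersurface with constant affine principal curvatures whose parallel hypersurfaces are leaves of an algebraic foliation.
We have not decided when the extra blocks of size one in the converse can be omitted.
An answer would give the exact list of shape operators of homogeneous hypersurfaces.
It would also be interesting to describe by LSA's the hypersurfaces with $\tr S\ne0$ and a simply transitive unimodular group, as is now done for $\tr S=0$.

\end{document}
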